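\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\rHH}{\widetilde{\operatorname{H}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tDiff}{\widetilde{\operatorname{Diff}}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\hl}{\mathfrak{h}}
\newcommand{\dl}{\mathfrak{d}}
\newcommand{\real}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
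\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Whitehead products and automorphisms of manifolds]{Whitehead products and the stable cohomology of automorphisms of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Berglund and Madsen's calculation of the stable rational cohomology of the homotopy automorphisms and the block diffeomorphisms of $\#^g S^d\times S^d$ relative to a disk, for all $d\geq 3$.

The equivariant Lie model for the homotopy automorphisms comes from a space of frames, which is contractible by Whitehead's formula for the evaluation fibration. The Pontryagin classes of the universal block bundle then give the model for the block diffeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
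Let $M$ be a simply connected compact smooth manifold of dimension $n\geq 5$ with boundary $S^{n-1}$. Its block diffeomorphisms and its homotopy automorphisms, both relative to the boundary, are compared by a map
$$J\colon B\tDiff_\partial(M)\to B\aut_\partial(M).$$
The main theorem of Berglund and Madsen \cite{BM} determines the rational cohomology of these two spaces for
$$M_{g,1}=\#^g S^d\times S^d\setminus \operatorname{int}(D^{2d}),\qquad d\geq 3,$$
as $g\to\infty$. The purpose of this paper is to give a direct proof. Homology and cohomology have rational coefficients unless others are shown.

Put $X_g=B\aut_\partial(M_{g,1})$ and $Y_g=B\tDiff_\partial(M_{g,1})$. Let $H_g=\HH_d(M_{g,1})$, and let $\Gamma_g$ be the image of $\pi_1(X_g)$ in $GL(H_g)$. By \cite{Wall1,Kreck}, this is also the image of $\pi_1(Y_g)$. It equals $O_{g,g}(\ZZ)$ for $d$ even and has finite index in $\Sp_{2g}(\ZZ)$ for $d$ odd.

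Write $W[m]$ for $W$ with degrees raised by $m$, and put $V_g=H_g[d-1]$. Since $M_{g,1}$ is homotopy equivalent to a wedge of $d$-spheres, $\pi_*(\Omega M_{g,1})\otimes\QQ$ is the free graded Lie algebra $\LL(V_g)$. In a hyperbolic basis, the suitably oriented boundary sphere represents
$$\omega_g=[\alpha_1,\beta_1]+\cdots+[\alpha_g,\beta_g].$$
The answer involves the two graded Lie algebras with $\Gamma_g$-action
$$\gl_g=\Der_\omega^+\LL(V_g),\qquad \al_g=\bigoplus_{4i>d}H_g[4i-d-1].$$
The first consists of the derivations of positive degree that annihilate $\omega_g$, and the second is abelian. We stabilize by extending automorphisms by the identity and derivations by zero. The subscript $\infty$ denotes the resulting (homotopy) colimit.

\begin{theorem}[{Berglund--Madsen \cite[Theorems 1.3 and 1.4]{BM}}]\label{thm:main}
Let $d\geq 3$. There are isomorphisms of graded rings
\begin{align*}
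\HH^*(X_\infty)&\cong \HH^*(\Gamma_\infty)\otimes \HH_{CE}^*(\gl_\infty)^{\Gamma_\infty},\\
\HH^*(Y_\infty)&\cong \HH^*(\Gamma_\infty)\otimes \HH_{CE}^*(\gl_\infty\oplus\al_\infty)^{\Gamma_\infty},
\end{align*}
under which $J^*$ is induced by the projection $\gl_\infty\oplus\al_\infty\to\gl_\infty$. For $g\geq 4$, the maps $X_g\to X_{g+1}$ and $Y_g\to Y_{g+1}$ induce isomorphisms on $\HH^k$ for $k\leq g-2$.
\end{theorem}

This range is due to Krannich \cite{Kr1} and contains the range $g\geq 2k+4$ of \cite{BM}.

By Borel's theorem, $\HH^*(\Gamma_\infty)$ is a polynomial ring on classes $x_1,x_2,\ldots$, with $|x_i|=4i$ for $d$ even and $|x_i|=4i-2$ for $d$ odd. The other factor can be read off from known results on graph homology. Let $A_{n,s}$ be the group of homotopy classes of self-equivalences of a connected graph of rank $n$ relative to $s$ marked points, and let $\mathcal{P}$ be the span of the Pontryagin classes $p_i$ with $4i>d$.

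\begin{corollary}[{\cite[Theorems 1.8 and 1.9]{BM}}]\label{cor:graphs}
The ring $\HH^*(Y_\infty)$ is the free graded commutative algebra on the classes $x_i$ and the space
$$\bigoplus_{n+s\geq 2}\HH_*(A_{n,s})\otimes_{\Sigma_s}\mathcal{P}^{\otimes s},$$
in which $\xi\otimes p_{i_1}\otimes\cdots\otimes p_{i_s}$ has degree $2d(n-1)+4(i_1+\cdots+i_s)-|\xi|$. The map $J^*$ is injective, with image generated by the $x_i$ and the summands with $s=0$.
\end{corollary}

We deduce Theorem \ref{thm:main} from a statement about spaces. Let $\real{\hl}$ denote the Sullivan realization of a graded Lie algebra $\hl$.

\begin{theorem}\label{thm:model}
For every $g$ there are rational homology equivalences over $B\Gamma_g$,
$$\varphi\colon X_g\to\real{\gl_g}_{h\Gamma_g},\qquad \psi\colon Y_g\to\real{\gl_g\oplus\al_g}_{h\Gamma_g}.$$
Up to homotopy, they are compatible with $J$ and with stabilization.
\end{theorem}

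The idea is to use the fibration $\real{\LL(V_g)\rtimes\gl_g}\to\real{\gl_g}$, whose fibers are rationalizations of $M_{g,1}$. The rationalization maps from $M_{g,1}$ to the fibers, prescribed on the boundary and on $\pi_d$, form a space $P$. One Whitehead product calculation shows that $P$ is contractible. The monoid $\aut_\partial(M_{g,1})$ acts on $P$, and $\varphi$ is the projection $P\to\real{\gl_g}$ after passing to homotopy orbits. The second component of $\psi$ is given by Pontryagin classes.

The surgery lemma that we need holds for every $M$ as above, so the first theorem of \cite{BM} comes out as well. Fix $*\in\partial M$. Let $\aut_\partial^*(\tau_M^S)$ be the monoid of bundle self-maps of the stable tangent bundle that cover an element of $\aut_\partial(M)$ and are the identity over $*$. A subscript $\circ$ means that the underlying map of $M$ is homotopic to the identity relative to $\partial M$.

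\begin{theorem}[{\cite[Theorem 1.1]{BM}}]\label{thm:derivative}
The stable vertical tangent bundle defines a rational homotopy equivalence of nilpotent spaces
$$D\colon B\tDiff_{\partial,\circ}(M)\to B\aut_{\partial,\circ}^*(\tau_M^S).$$
\end{theorem}

Let us compare with the earlier proofs. The one in \cite{BM} starts from dg Lie models for general $M$, built from the classification of dg Lie fibrations and a simplicial Jacobian. The group action is restored afterwards on homology. A spectral sequence must then be shown to collapse, which takes the group completion theorem, the family index theorem and the Galatius--Randal-Williams theorem on diffeomorphism groups.

Berglund and Zeman \cite{BZ} saw that an equivariant model for the $\Gamma_g$-cover makes this last step unnecessary, an idea they trace to Sullivan. We follow that strategy. The closest earlier work is that of Berglund and Stoll \cite{BS}, who carried it out relative to the boundary and for block diffeomorphisms. Theorem \ref{thm:model} is a special case of their much more general results, which Fu and Wu \cite{FW} also use in treating $d=2$. The proof in \cite{BS} builds on the non-equivariant models for relative and bundle automorphisms, algebraicity of groups of self-equivalences, Levi decompositions, and the block derivative of \cite{BM,Kr2}. Stabilization requires separate gluing theorems.

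Our contribution is a proof of Theorem \ref{thm:model} that needs none of this. Its inputs are the basic properties of Sullivan's realization, Whitehead's formula, the classification of block bundles and the simply connected surgery sequence. Borel's theorem and classical invariant theory then give Theorem \ref{thm:main}. No result of \cite{BM,BZ,BS} is assumed. The dg Lie models for general $M$ \cite[Theorem 1.2]{BM} are no longer needed, and we do not reprove them.

Several other ideas are borrowed. The semidirect product as a universal fibration is due to Schlessinger--Stasheff and Tanr\'e \cite{Tanre}, and the Whitehead product of a section with a fiber class is James's brace product \cite{James}. The normal bundle of a block bundle comes from \cite{ERW,HLLRW}. Similar twisted characteristic classes appear in \cite{KRW}, and characteristic classes are used to detect block bundles over spheres in \cite{Berglund}. The removal of the top cell in Lemma \ref{lemma:surgery} and the deduction of Theorem \ref{thm:derivative} from that lemma follow \cite{BM}. The treatment of the stable range follows \cite{Kr1}, and \S\ref{sec:graphs} is Kontsevich's argument as adapted in \cite{BM}.

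\section{Sullivan's rational homotopy theory}
This section recalls the properties of the realization functor and gives a criterion for a map to be a rational homology equivalence. Spaces are compactly generated, fibrations are Serre fibrations, and weak equivalences are inverted without comment.

\subsection{Realization of graded Lie algebras}
Each Lie algebra $\hl$ that we realize is of finite type and has zero differential. It is the direct sum of a positively graded Lie algebra $\hl_{>0}$ and an abelian Lie algebra $\hl_0$ in degree zero. The based space $\real{\hl}$ is the realization of the simplicial set of dg algebra maps $C_{CE}^*(\hl)\to\Omega^*(\Delta^\bullet)$, where $\Omega^*$ denotes polynomial forms. This functor preserves finite products and inclusions, and it has the following standard properties \cite[\S\S13, 17, 21, 23]{FHT}.
\begin{enumerate}
\item[(R1)] The tautological map $C_{CE}^*(\hl)\to\Omega^*\real{\hl}$ is a quasi-isomorphism.
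\item[(R2)] There is a natural isomorphism of graded Lie algebras $\pi_*(\Omega\real{\hl})\cong\hl$. Thus Whitehead products in $\real{\hl}$ are brackets, up to signs that depend only on degrees.
\item[(R3)] A surjection realizes to a fibration, with fiber the realization of the kernel.
\item[(R4)] If $\hl$ is abelian, then $\real{\hl}$ is naturally the realization of a simplicial vector space of homotopy type $\prod_k K(\hl_{k-1},k)$.
\end{enumerate}

\subsection{Fiberwise rationalizations}
For a space $Z$ over $B\Gamma$, where $\Gamma$ is a discrete group, we write $Z'$ for the associated $\Gamma$-cover.

\begin{definition}
A homomorphism from a group to a rational vector space is a \emph{rationalization} if its kernel is finite and its image spans. If $\Gamma$ acts on $\hl$, a map $Z\to\real{\hl}_{h\Gamma}$ over $B\Gamma$ is a \emph{fiberwise rationalization} if $Z'$ is connected and $\pi_k(Z')\to\pi_k\real{\hl}$ is a rationalization for all $k\geq 1$.
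\end{definition}

\begin{lemma}\label{lemma:criterion}
A fiberwise rationalization is a rational homology equivalence.
\end{lemma}

\begin{proof}
By the Serre spectral sequence over $B\Gamma$, it suffices to treat $Z'\to\real{\hl}$. The map of universal covers is a rational homotopy equivalence, hence a rational homology equivalence. Since $\real{\hl}=K(\hl_0,1)\times\real{\hl_{>0}}$, the deck transformations act trivially on the homology of the second cover, and therefore on that of the first. The map $\pi_1(Z')\to\hl_0$ is also a rational homology equivalence, because its kernel is finite and a torsion-free abelian group $B$ has homology $\Lambda(B\otimes\QQ)$. Now compare the spectral sequences of the universal covers.
\end{proof}

\section{Homotopy automorphisms}\label{sec:aut}
In this section we construct the map $\varphi$. Until \S\ref{sec:stabilization} the genus is fixed and omitted from the notation. We abbreviate
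$$M=M_{g,1},\qquad A=\aut_\partial(M),\qquad \LL=\LL(V),\qquad \dl=\Der^+\LL,$$
so that $\dl$ consists of all derivations of positive degree.

As $\omega$ has even degree, $\QQ\omega$ is a subalgebra of $\LL$. Choose a based map $j\colon\partial M\to\real{\QQ\omega}$ representing $\omega$. Since $M\simeq\bigvee^{2g}S^d$, there is a based map $r\colon M\to\real{\LL}$, unique up to homotopy, that induces the identity of $V$. By (R2) it induces the identity of $\LL$. So $r$ rationalizes all homotopy groups, and after a homotopy we may assume that $r|_{\partial M}=j$.

\subsection{The space of frames}
Consider the fibration $E=\real{\LL\rtimes\dl}\to\real{\dl}$ with fiber $\real{\LL}$. The inclusion of $\dl$ gives a section, which we write as $b\mapsto 0_b\in E_b$.

\begin{definition}
A \emph{frame} is a pair $(b,f)$, with $b\in\real{\dl}$ and $f\colon (M,*)\to(E_b,0_b)$, such that $f_*\colon\pi_d(M)\otimes\QQ\to\pi_d(E)$ is the inclusion $V\subset\LL\rtimes\dl$.
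\end{definition}

The space $P_0$ of frames sits in a fibration
\begin{equation}\label{eq:frames}
T_0\to P_0\to\real{\dl},
\end{equation}
where $T_0$ is the component of $r$ in $\map_*(M,\real{\LL})$. We take $r$ as base point.

We will use the following formula of G.~W.~Whitehead \cite{Whitehead}; see also \cite{Lang}. Let $x\colon S^m\to Z$ be a based map. The connecting homomorphism at $x$ of the evaluation fibration $\map(S^m,Z)\to Z$ is
\begin{equation}\label{eq:whitehead}
\pi_{k+1}(Z)\to\pi_k(\Omega^mZ,x)\cong\pi_{k+m}(Z),\qquad y\mapsto\pm[y,x],
\end{equation}
with a sign that depends only on $k$ and $m$.

\begin{lemma}\label{lemma:connecting}
The connecting homomorphism $\delta\colon\dl\to\pi_*(T_0)$ of \eqref{eq:frames} is an isomorphism in all positive degrees. It identifies restriction to the boundary,
$$\pi_k(T_0)\to\pi_k(\Omega^{2d-1}\real{\LL},j)\cong\LL_{k+2d-2},$$
with the map $\theta\mapsto\pm\theta(\omega)$.
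\end{lemma}

\begin{proof}
Let $x\colon S^m\to M$ be a based map, and write $x$ also for its class in $\LL$. The assignment $(b,f)\mapsto f\circ x$ maps \eqref{eq:frames} to the evaluation fibration $\map(S^m,E)\to E$, and it covers the section $\real{\dl}\to E$. By \eqref{eq:whitehead} and (R2),
$$x^*\delta(\theta)=\pm[\theta,x]=\pm\theta(x)\qquad\text{in }\LL\subset\LL\rtimes\dl.$$
Taking $x$ to be the boundary sphere gives the second claim.

Now let $x$ run through the $\alpha_i$ and $\beta_i$. Since $M$ is equivalent to the wedge of these spheres, the maps $x^*$ identify $\pi_k(T_0)$ with $(\LL_{k+d-1})^{2g}$. Since $\LL$ is free on these classes, the values $\theta(x)$ identify the derivations of degree $k$ with the same space. Hence $\delta$ is an isomorphism.
\end{proof}

Next we impose the boundary condition. Since $\gl$ annihilates $\omega$, the direct sum $\QQ\omega\oplus\gl$ is a subalgebra of $\LL\rtimes\dl$, so $\real{\QQ\omega}\times\real{\gl}\subset E$. Define
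$$P=\big\{(b,f)\in P_0 \;\big|\; b\in\real{\gl},\ f(x)=(j(x),b)\text{ for }x\in\partial M\big\}.$$
The projection $P\to\real{\gl}$ is a fibration because $(M,\partial M)$ is a finite CW-pair. Its fiber $T$ is also the fiber over $j$ in the restriction fibration
\begin{equation}\label{eq:restriction}
T\to T_0\to\Omega^{2d-1}\real{\LL}.
\end{equation}

\begin{proposition}\label{prop:contractible}
The space $P$ is weakly contractible.
\end{proposition}

\begin{proof}
For every derivation $\theta$,
\begin{equation}\label{eq:evaluation}
\theta(\omega)=\sum_i\big([\theta\alpha_i,\beta_i]+(-1)^d[\theta\beta_i,\alpha_i]\big).
\end{equation}
The values $\theta\alpha_i$ and $\theta\beta_i$ can be chosen freely, and $[\LL,\LL]=[\LL,V]$. So every element of $\LL_{k+2d-2}$ with $k\geq1$ is $\theta(\omega)$ for some $\theta\in\dl$. By Lemma \ref{lemma:connecting}, the second map in \eqref{eq:restriction} is therefore onto on $\pi_k$ for $k\geq 1$. It follows that $T$ is connected and that $\pi_*(T)$ is the subgroup $\delta(\gl)$ of $\pi_*(T_0)$. Thus the connecting homomorphisms of $T\to P\to\real{\gl}$ are isomorphisms. The base is simply connected, so the claim follows.
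\end{proof}

\subsection{The action of the homotopy automorphisms}
The group $\Gamma$ acts on $\LL\rtimes\dl$ and fixes $\omega$. Let $\rho\colon A\to\Gamma$ be the action on homology. The formula
$$(b,f)\cdot a=\big(\rho(a)^{-1}b,\ \rho(a)^{-1}\circ f\circ a\big)$$
defines a right action of $A$ on $P$. Indeed, the effects of $a$ and $\rho(a)^{-1}$ on $\pi_d$ cancel, and the boundary condition is preserved since $a$ fixes $\partial M$ and $\rho(a)$ fixes $\omega$. The projection $P\to\real{\gl}$ is equivariant along $\rho$. By Proposition \ref{prop:contractible} we obtain a map over $B\Gamma$,
$$\varphi\colon X=BA\xleftarrow{\ \sim\ }P_{hA}\longrightarrow\real{\gl}_{h\Gamma}.$$

\begin{proposition}\label{prop:phi}
The map $\varphi$ is a fiberwise rationalization.
\end{proposition}

\begin{proof}
Let $A'=\ker\rho$. On $\Gamma$-covers, $\varphi$ is the map $P_{hA'}\to\real{\gl}$. The homotopy fibration $A'\to P\to P_{hA'}$ maps to $T\to P\to\real{\gl}$ by the identity of $P$, and on fibers by $a\mapsto r\circ a$. As $P$ is contractible, we must show that $\pi_0(A')$ is finite and that $\pi_k(A')\to\pi_k(T)$ is a rationalization for $k\geq 1$.

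A based self-map of $M$ that induces the identity on $\HH_d$ is homotopic to the identity. Hence there is a fibration
\begin{equation}\label{eq:integral}
A'\to\map_*(M,M)_{id}\to\Omega^{2d-1}M,
\end{equation}
which composition with $r$ maps to \eqref{eq:restriction}. For $k\geq1$, the $k$th homotopy groups of its total space and base are the finitely generated groups $\pi_{k+d}(M)^{2g}$ and $\pi_{k+2d-1}(M)$, and $r$ rationalizes these. The five lemma gives the claim for $k\geq 1$. Finally, $\pi_0(A')$ is in bijection with the cokernel on $\pi_1$ of the second map in \eqref{eq:integral}. It is finite because the corresponding map for \eqref{eq:restriction} is onto.
\end{proof}

\subsection{Stabilization}\label{sec:stabilization}
Write $M_{g+1,1}=M_{g,1}\cup M_{1,2}$. The cobordism $M_{1,2}$ is homotopy equivalent to $\partial M_{g,1}\vee S^d\vee S^d$ relative to $\partial M_{g,1}$.

\begin{proposition}\label{prop:stabilization}
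The maps $\varphi$ commute with stabilization.
\end{proposition}

\begin{proof}
Let $\mathfrak{n}\subset\LL(V_{g+1})$ be the subalgebra generated by $\omega_g$, $\alpha_{g+1}$ and $\beta_{g+1}$. It contains $\omega_{g+1}$, is annihilated by $\gl_g$ and is fixed pointwise by $\Gamma_g$. Extend $j_g$ to a map $u\colon M_{1,2}\to\real{\mathfrak{n}}$ that sends the two $d$-spheres to $\alpha_{g+1}$ and $\beta_{g+1}$. Then $r_g\cup u$ induces the identity of $\LL(V_{g+1})$, so $u$ represents $\omega_{g+1}$ on $\partial M_{g+1,1}$. We may therefore deform $u$ in a collar so that it equals $j_{g+1}$ there.

For $b\in\real{\gl_g}$, let $u_b(x)=(u(x),b)\in\real{\mathfrak{n}}\times\real{\gl_g}\subset\real{\LL(V_{g+1})\rtimes\gl_{g+1}}$. The map
$$P_g\to P_{g+1},\qquad (b,f)\mapsto(b,f\cup u_b),$$
covers $\real{\gl_g}\to\real{\gl_{g+1}}$. It is equivariant along $A_g\to A_{g+1}$ because $\Gamma_g$ fixes $\mathfrak{n}$. Now take homotopy orbits.
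\end{proof}

\section{Block diffeomorphisms}\label{sec:block}
Here we prove Theorem \ref{thm:derivative} and finish the proof of Theorem \ref{thm:model}. Until \S\ref{sec:pontryagin}, $M$ is any simply connected compact smooth $n$-manifold with $n\geq 5$ and $\partial M=S^{n-1}$. We put $A=\aut_\partial(M)$ and $Y=B\tDiff_\partial(M)$.

\subsection{The universal block bundle}
We use the usual geometric model of $Y$. Fix an embedding $M\subset\RR^\infty$. A $k$-simplex is a submanifold $W\subset\Delta^k\times\RR^N$, for some $N$, that is transverse to the faces. It must be the image of a face preserving embedding of $\Delta^k\times M$ that is standard near $\Delta^k\times\partial M$. The union of the blocks $W$ is the universal block bundle $\EE\to Y$. It contains $Y\times\partial M$, its homotopy fiber is $M$, and $J$ classifies the associated fibration. See \cite[\S2]{ERW}; the fibers there are closed, and a product collar is carried along unchanged.

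The normal bundle $T(\Delta^k\times\RR^N)|_W/TW$ of a block has rank $N-n$, independently of $k$. By transversality, it restricts on each face of $W$ to the normal bundle of that face. These bundles therefore glue to a stable bundle
$$\nu\colon\EE\to BO,$$
which we may take to be constant on $Y\times *$.

Replace $\EE\to Y$ by a fibration. The homotopy fiber $F$ of $J$ is then the space of pairs $(y,h)$, with $y\in Y$ and $h\colon M\to\EE_y$ a homotopy equivalence under $\partial M$. It is based at $(M,id)$. The monoid $A$ acts by precomposition, $F_{hA}\simeq Y$, and there is an $A$-equivariant map
$$\Phi\colon F\to\map_*(M,BO),\qquad \Phi(y,h)=\nu\circ h.$$

\subsection{The surgery sequence}
For $k\geq 1$, an element of $\pi_k(F)$ is represented by a block $W\subset D^k\times\RR^N$ with standard boundary and a homotopy equivalence $h\colon D^k\times M\to W$ that is the identity on the boundary. By the $h$-cobordism theorem, passing to a homotopy inverse of $h$ identifies $\pi_k(F)$ with the structure group $\mathcal{S}_\partial(D^k\times M)$. The surgery exact sequence thus reads
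$$\mathcal{N}_{k+1}\xrightarrow{\lambda}L_{n+k+1}(\ZZ)\to\pi_k(F)\xrightarrow{\eta}\mathcal{N}_k\xrightarrow{\lambda}L_{n+k}(\ZZ),$$
where $\mathcal{N}_k=[S^k\wedge M/\partial M,G/O]_*$; see \cite[\S\S10, 17A]{Wall2} and \cite{Quinn}. It is a sequence of groups, and the four outer terms are finitely generated abelian.

\begin{lemma}\label{lemma:surgery}
For $k\geq 1$, the homomorphism $\pi_k(\Phi)$ has finite kernel and cokernel.
\end{lemma}

\begin{proof}
Subtracting the normal bundle $\nu_M$ identifies $\pi_k(\map_*(M,BO),\nu_M)$ with $\widetilde{KO}(S^k\wedge M)$. We claim that $\pi_k(\Phi)$ is, up to sign, the composite
$$\pi_k(F)\xrightarrow{\eta}\mathcal{N}_k\xrightarrow{q}\widetilde{KO}(S^k\wedge M),$$
where $q$ is induced by $M\to M/\partial M$ and $G/O\to BO$. The last group injects into $KO(S^k\times M)$, so we may check this there. Extend $(W,h)$ by the identity over a second copy of $D^k\times M$, to get $\hat h\colon S^k\times M\to\widehat W$. The virtual bundle underlying the normal invariant is by definition $\pm(\hat h^*\nu_{\widehat W}-\nu_M)$. The bundle $\nu$ pulls back to the normal bundle $\nu_{\widehat W}$ by construction. This proves the claim.

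The map $G/O\to BO$ is a rational equivalence, so the Pontryagin character identifies $q\otimes\QQ$ with the restriction
$$\bigoplus_i\HH^{4i-k}(M,\partial M)\to\bigoplus_i\rHH^{4i-k}(M).$$
Since $\partial M$ is a sphere, this map is onto, and its kernel is the contribution $\pi_{n+k}(G/O)\otimes\QQ$ of the top cell. On this kernel $\lambda$ is the surgery obstruction map of the disk $D^{n+k}$, which is a rational isomorphism because the groups of homotopy spheres are finite \cite{KM}.

It follows that $\lambda$ is rationally onto for every $k\geq1$, so $\eta$ has finite kernel. It also follows that $\operatorname{im}\eta=\ker\lambda$ is rationally a complement to $\ker q$. Hence $q\eta$ has finite kernel and cokernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derivative}]
The stable vertical tangent bundle is $-\nu$. It restricts to the stable tangent bundle on each block, so its transition maps are the differentials of block diffeomorphisms. Let $F_\circ$ and $A_\circ$ be the base point components. Taking homotopy orbits of $-\Phi$ gives
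$$D\colon B\tDiff_{\partial,\circ}(M)\simeq(F_\circ)_{hA_\circ}\to\big(\map_*(M,BO)_{\tau_M}\big)_{hA_\circ}.$$

To identify the target, let $\xi=\tau_M\oplus\RR^s$, and let $\mathcal{B}$ be the contractible space of bundle maps from $\xi$ to the universal bundle that are prescribed over $*$. The monoid $\aut_{\partial,\circ}^*(\xi)$ acts on $\mathcal{B}$. An orbit map identifies the fibers of the two fibrations
$$\aut_{\partial,\circ}^*(\xi)\to A_\circ,\qquad \mathcal{B}\to\map_*(M,BO(n+s))_\xi,$$
both being the based gauge group of $\xi$. So the second fibration induces an equivalence on homotopy orbits. Letting $s\to\infty$ shows that the target of $D$ is $B\aut_{\partial,\circ}^*(\tau_M^S)$.

Thus $D$ is a map of fibrations over the simply connected space $BA_\circ$. Both fibers are nilpotent. The second is a component of an infinite loop space. The first is a component of the homotopy fiber of Quinn's surgery map \cite{Quinn} on the infinite loop space $\map_*(M/\partial M,G/O)$, so \cite[Theorem II.2.2]{HMR} applies. In each fibration, $\pi_1$ of the fiber surjects onto $\pi_1$ of the total space and acts trivially on the homotopy groups of the base. The homotopy sequence then shows that the total space is nilpotent. By Lemma \ref{lemma:surgery} and the five lemma, $D$ is a rational homotopy equivalence.
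\end{proof}

\subsection{Twisted Pontryagin classes}\label{sec:pontryagin}
We return to $M=M_{g,1}$ and identify $\HH^d(M)$ with $H=H_g$ by the intersection form. As $M$ has no cohomology above degree $d$, the Serre spectral sequence of $\EE\to Y$ has an edge homomorphism
$$\HH^{4i}(\EE)\to\HH^{4i-d}(Y;H).$$
For $4i>d$, let $\kappa_i$ be the image of $p_i(\nu)$. Cohomology with local coefficients in $H$ is represented by maps over $B\Gamma$ to the spaces $K(H,m)_{h\Gamma}$. By (R4), the classes $\kappa_i$ therefore amount to a map $\kappa\colon Y\to\real{\al}_{h\Gamma}$, unique up to homotopy over $B\Gamma$. Define
$$\psi=(\varphi J,\kappa)\colon Y\to\real{\gl}_{h\Gamma}\times_{B\Gamma}\real{\al}_{h\Gamma}=\real{\gl\oplus\al}_{h\Gamma}.$$

\begin{proposition}\label{prop:psi}
The map $\psi$ is a fiberwise rationalization. It commutes with stabilization up to homotopy over $B\Gamma_{g+1}$.
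\end{proposition}

\begin{proof}
The cover $Y'$ is connected since $\pi_1(Y)$ maps onto $\Gamma$. The map $\psi$ sends the homotopy fibration $F\to Y'\to X'$ to the product fibration
$$\real{\al}\to\real{\gl}\times\real{\al}\to\real{\gl}.$$
Over $F$ the fibration $\EE$ is trivialized, and the edge homomorphism becomes the K\"unneth projection. Also, $\nu_M$ is stably trivial. So for $k\geq1$ the map $\pi_k(F)\to\pi_k\real{\al}$ is $\pi_k(\Phi)$ followed by evaluation of Pontryagin classes on
$$\widetilde{KO}(S^k\wedge M)=\pi_{k+d}(BO)\otimes\HH^d(M;\ZZ).$$
By Lemma \ref{lemma:surgery} it is a rationalization. So is $\pi_k(X')\to\pi_k\real{\gl}$, by Proposition \ref{prop:phi}. Hence $\pi_k(Y')\to\pi_k\real{\gl\oplus\al}$ has finite kernel.

To see that its image spans, it suffices to know that the connecting map $\pi_k(X')\to\pi_{k-1}(F)$ has finite image. For $k=1$ the source is finite. For $k\geq 2$ the image lies in the finite kernel of $\pi_{k-1}(F)\to\pi_{k-1}\real{\al}$.

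By Proposition \ref{prop:stabilization}, the second claim only needs to be checked for $\kappa$. The pullback of $\EE_{g+1}$ to $Y_g$ is $\EE_g\cup(Y_g\times M_{1,2})$. The pullback of $\kappa_i$ has two components, according to the splitting $H_{g+1}=H_g\oplus H_1$. By naturality of the edge homomorphism, they are obtained by restricting $\nu$ to $\EE_g$ and to $Y_g\times(S^d\vee S^d)$. The first is the class $\kappa_i$ of $Y_g$. The second is zero, since $\nu$ is trivial on $Y_g\times M_{1,2}$. This is the required compatibility with $\al_g\subset\al_{g+1}$.
\end{proof}

Propositions \ref{prop:phi}, \ref{prop:stabilization} and \ref{prop:psi}, together with Lemma \ref{lemma:criterion}, prove Theorem \ref{thm:model}.

\section{Stable cohomology}\label{sec:stable}
It remains to calculate the cohomology of $Z_g=\real{\hl_g}_{h\Gamma_g}$, where $\hl_g$ stands for either $\gl_g$ or $\gl_g\oplus\al_g$. We first recall two classical theorems.

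\subsection{Borel's theorem and invariant theory}
Let $G_g$ be the algebraic group $O_{g,g}$ for $d$ even and $\Sp_{2g}$ for $d$ odd. Its algebraic representations are semisimple, and $\Gamma_g$ is Zariski dense in it. Both theorems below can be found in \cite[\S2.1]{KRW}.

\begin{theorem}[Borel \cite{Borel}, with the range of Tshishiku \cite{Tshishiku}]\label{thm:borel}
Let $g\geq 4$ and $p\leq g-2$. The restriction $\HH^p(\Gamma_\infty)\to\HH^p(\Gamma_g)$ is an isomorphism. For every finite dimensional algebraic representation $U$ of $G_g$, so is the product
$$\HH^p(\Gamma_g)\otimes U^{\Gamma_g}\to\HH^p(\Gamma_g;U).$$
\end{theorem}

\begin{theorem}[Weyl]\label{thm:weyl}
For $m\leq 2g$, the $\Gamma_g$-invariant linear forms on $H_g^{\otimes m}$ have a basis indexed by the perfect matchings of $\{1,\ldots,m\}$. The form attached to a matching applies the intersection pairing to each matched pair.
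\end{theorem}

The complex $C_{CE}^*(\hl_g)$ consists of finite dimensional algebraic representations of $G_g$. By semisimplicity it splits equivariantly, so
\begin{equation}\label{eq:invariants}
\HH^*\big(C_{CE}^*(\hl_g)^{\Gamma_g}\big)=\HH_{CE}^*(\hl_g)^{\Gamma_g}.
\end{equation}

\begin{lemma}\label{lemma:invariants}
The map $\HH_{CE}^k(\hl_{g+1})^{\Gamma_{g+1}}\to\HH_{CE}^k(\hl_g)^{\Gamma_g}$ is an isomorphism for $k<2g$.
\end{lemma}

\begin{proof}
Send a derivation $\theta$ to $\sum_i(\theta\alpha_i\otimes\beta_i+(-1)^d\theta\beta_i\otimes\alpha_i)$. By \eqref{eq:evaluation}, this identifies the part of $\gl_g$ in degree $w(d-1)$, $w\geq1$, with the kernel of the bracket
$$\LL^{w+1}(V_g)\otimes V_g\to\LL^{w+2}(V_g),$$
where superscripts denote word length. The identification respects the group actions and stabilization. The kernel is a Schur functor of degree $w+2$ in $H_g$, and it contributes cochain generators of degree $w(d-1)+1\geq w+2$. The generators coming from $\al_g$ are linear in $H_g^\vee$ and have degree at least $1$.

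Hence $C_{CE}^k(\hl_g)$ is the value at $H_g^\vee$ of a Schur functor of degree at most $k$, that is, a natural retract of a sum of tensor powers with exponents at most $k$. By Theorem \ref{thm:weyl}, stabilization is an isomorphism on invariant $k$-cochains for $k\leq 2g$. Now use \eqref{eq:invariants}.
\end{proof}

\subsection{The stable cohomology rings}
\begin{proof}[Proof of Theorem \ref{thm:main}]
A $\Gamma_g$-invariant Chevalley--Eilenberg cochain defines an invariant polynomial form on $\real{\hl_g}$. Its pullback to $E\Gamma_g\times\real{\hl_g}$ descends to $Z_g$. By \eqref{eq:invariants}, this gives a ring homomorphism $\HH_{CE}^*(\hl_g)^{\Gamma_g}\to\HH^*(Z_g)$. By (R1), its composite with restriction to the fiber of $Z_g\to B\Gamma_g$ is the inclusion of the invariants. Multiplying by classes from the base, we get a ring homomorphism
$$\mu_g\colon\HH^*(\Gamma_g)\otimes\HH_{CE}^*(\hl_g)^{\Gamma_g}\to\HH^*(Z_g),$$
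natural in the pair $(\Gamma_g,\hl_g)$.

Consider the Serre spectral sequence of $Z_g\to B\Gamma_g$, with $g\geq 4$. By Theorem \ref{thm:borel},
$$E_2^{p,q}=\HH^p(\Gamma_g;\HH_{CE}^q(\hl_g))=\HH^p(\Gamma_g)\otimes\HH_{CE}^q(\hl_g)^{\Gamma_g}\qquad\text{for }p\leq g-2.$$
All these classes are permanent cycles, since $\mu_g$ represents them. So no nonzero differential leaves the columns $p\leq g-2$, and hence none enters them. It follows that $\mu_g$ is an isomorphism in degrees at most $g-2$.

In these degrees, stabilization is an isomorphism on the source of $\mu_g$, by Theorem \ref{thm:borel} and Lemma \ref{lemma:invariants}. Theorem \ref{thm:model} identifies the target with $\HH^*(X_g)$ or $\HH^*(Y_g)$, compatibly with $J$ and with stabilization. This proves the stability statement. All the inverse systems involved are eventually constant in each degree, so the limit of the maps $\mu_g$ is the required isomorphism of rings.
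\end{proof}

\section{Graph complexes}\label{sec:graphs}
This last section translates Theorem \ref{thm:main} into Corollary \ref{cor:graphs}. It is purely algebraic and uses two known results.

The first is Kontsevich's description of $\gl_g$ by the cyclic Lie operad \cite{Kontsevich,CV},
$$\gl_g\cong\bigoplus_{m\geq 3}\big(\Lie((m))\otimes_{\Sigma_m}V_g^{\otimes m}\big)[2-2d].$$
The bracket of two trees is the sum over all ways of grafting a leaf of one to a leaf of the other and pairing the two labels. This is stated there for a symplectic vector space, which is the case of odd $d$. Taking multilinear parts for large $g$ turns both the isomorphism and the bracket formula into statements about the Lie operad alone. They therefore hold for even $d$ too, with Koszul signs.

The second concerns the Lie graph complex $\GG(n,s)$. It is spanned by connected graphs of rank $n$ with $s$ numbered legs, whose vertices have valence at least $3$ and are decorated by the cyclic Lie operad. A graph is oriented by ordering its vertices and directing its internal edges. The degree is the number of vertices, and the differential contracts edges between distinct vertices. By Kontsevich \cite{Kontsevich} and Conant--Kassabov--Vogtmann \cite{CKV} (see also \cite{CHKV}), for $2n-2+s>0$ there is an isomorphism of $\Sigma_s$-modules
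\begin{equation}\label{eq:CKV}
\HH_k(\GG(n,s))\cong\HH^{2n-2+s-k}(A_{n,s})\otimes\sgn_s.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
Write $\al_g[1]=U\otimes V_g$, where $U$ has a basis element $u_i$ of odd degree $4i-2d+1$ for each $i$ with $4i>d$. A Chevalley--Eilenberg chain of $\gl_g\oplus\al_g$ is then a sum of products of decorated vertices, with half-edges labelled by $V_g$. A vertex either has a Lie decoration and odd degree $3-2d$, or is univalent with a decoration in $U$.

By Theorem \ref{thm:weyl}, passing to stable coinvariants replaces the labels by a matching of the half-edges. For either parity of $d$, the pairing on $V_g$ is graded anti-symmetric of even degree. So each edge has degree $2d-2$, and reversing it gives a sign. The differential contracts edges between distinct Lie vertices.

Dually, the product of the invariant cochains defined by two graphs is the cochain defined by their disjoint union. Hence $\HH_{CE}^*(\gl_\infty\oplus\al_\infty)^{\Gamma_\infty}$ is free graded commutative on the dual of the homology of the complex of connected graphs.

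The connected graphs of rank $n$ with $s$ univalent vertices and at least one Lie vertex form the complex
$$\big(\GG(n,s)\otimes_{\Sigma_s}U^{\otimes s}\big)[(2d-2)(n-1+s)].$$
Since $U$ is odd, its Koszul signs cancel the sign representation in \eqref{eq:CKV}. So we obtain the generators $\HH_t(A_{n,s})\otimes_{\Sigma_s}\mathcal{P}^{\otimes s}$, with $p_i$ dual to $u_i$. Their degree is
$$(2n-2+s-t)+(2d-2)(n-1+s)+\sum_{l=1}^s(4i_l-2d+1)=2d(n-1)+4\sum_{l=1}^s i_l-t.$$
The only other connected graph is an edge joining two univalent vertices. It is symmetric in its two decorations $u_{i_1},u_{i_2}$ and has degree $4i_1+4i_2-2d$, so it gives the summand $(n,s)=(0,2)$.

Finally, the graphs that come from $\gl_\infty$ are those with $s=0$. Both assertions now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berglund} A.~Berglund, \emph{Characteristic classes for families of bundles}, arXiv:2012.12170.

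\bibitem{BM} A.~Berglund and I.~Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. \textbf{224} (2020), 67--185.

\bibitem{BS} A.~Berglund and R.~Stoll, \emph{Equivariant algebraic models for relative self-equivalences and block diffeomorphisms}, arXiv:2501.01865.

\bibitem{BZ} A.~Berglund and T.~Zeman, \emph{Algebraic models for classifying spaces of fibrations}, arXiv:2203.02462.

\bibitem{Borel} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272; part II in Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 21--55.

\bibitem{CHKV} J.~Conant, A.~Hatcher, M.~Kassabov and K.~Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. \textbf{91} (2016), 751--806.

\bibitem{CKV} J.~Conant, M.~Kassabov and K.~Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$}, J. Topol. \textbf{6} (2013), 119--153.

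\bibitem{CV} J.~Conant and K.~Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. \textbf{3} (2003), 1167--1224.

\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Generalised Miller--Morita--Mumford classes for block bundles and topological bundles}, Algebr. Geom. Topol. \textbf{14} (2014), 1181--1204.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{FW} J.~Fu and J.~Wu, \emph{Stable rational cohomology of block diffeomorphisms in dimension four}, arXiv:2612.16159.

\bibitem{HLLRW} F.~Hebestreit, M.~Land, W.~L\"uck and O.~Randal-Williams, \emph{A vanishing theorem for tautological classes of aspherical manifolds}, Geom. Topol. \textbf{25} (2021), 47--110.

\bibitem{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

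\bibitem{James} I.~M.~James, \emph{On the decomposability of fibre spaces}, in The Steenrod algebra and its applications, Lecture Notes in Math. 168, Springer, 1970, 125--134.

\bibitem{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem{Kontsevich} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{Kr1} M.~Krannich, \emph{A note on rational homological stability for automorphisms of manifolds}, arXiv:1903.09597.

\bibitem{Kr2} M.~Krannich, \emph{A homological approach to pseudoisotopy theory. I}, Invent. Math. \textbf{227} (2022), 1093--1167.

\bibitem{Kreck} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, in Algebraic topology, Aarhus 1978, Lecture Notes in Math. 763, Springer, 1979, 643--663.

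\bibitem{KRW} A.~Kupers and O.~Randal-Williams, \emph{On the cohomology of Torelli groups}, Forum Math. Pi \textbf{8} (2020), e7.

\bibitem{Lang} G.~E.~Lang, Jr., \emph{The evaluation map and EHP sequences}, Pacific J. Math. \textbf{44} (1973), 201--210.

\bibitem{Quinn} F.~Quinn, \emph{A geometric formulation of surgery}, in Topology of manifolds, Markham, 1970, 500--511.

\bibitem{Tanre} D.~Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Math. 1025, Springer, 1983.

\bibitem{Tshishiku} B.~Tshishiku, \emph{Borel's stable range for the cohomology of arithmetic groups}, J. Lie Theory \textbf{29} (2019), 1093--1102.

\bibitem{Wall1} C.~T.~C.~Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. (2) \textbf{75} (1962), 163--189.

\bibitem{Wall2} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

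\bibitem{Whitehead} G.~W.~Whitehead, \emph{On products in homotopy groups}, Ann. of Math. (2) \textbf{47} (1946), 460--475.

\end{thebibliography}

\end{document}
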